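\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\STr}{STr}

\begin{document}
\title{Odd weights and point counts for moduli spaces of curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that only finitely many of the moduli spaces $\Mct_{g,n}$ of curves of compact type, with $g\geq 1$, have polynomial point count, even if the characteristic is fixed. The proof expresses their weight graded Euler characteristics as sums over graphs. In each weight, the generating function over all genera is rational, and we determine the leading asymptotics in odd weights.
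\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic arithmetic question about a moduli space is whether its number of points over $\F_q$ is a polynomial in $q$. For the moduli space $\MM_g$ of smooth curves, Canning, Larson, Payne and Willwacher proved that this happens exactly when $g\leq 8$ \cite{CLPW}. For the case of marked points see \cite{CLPW,PW}. For the space $\Mb_g$ of stable curves, Pikaart showed that $H^{33}(\Mb_g)\neq 0$ when $g$ is large \cite{Pikaart}. Since $\Mb_g$ is smooth and proper, this rules out a polynomial count.

Between these two spaces lies the moduli space $\Mct_{g,n}$ of curves of compact type. It parametrizes the stable curves whose dual graph is a tree, or equivalently whose Jacobian is an abelian variety. The results above do not decide the question for $\Mct_{g,n}$. The space is not proper, so odd cohomology can cancel in the point count. Its count also differs from that of $\MM_{g,n}$ by a sum over trees, whose terms are in general not polynomial.

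Here we answer the question for $\Mct_{g,n}$ in all but finitely many cases.

\subsection{Statement of main results}
Let $p$ be a prime. We say that $X$ has \emph{polynomial point count in characteristic $p$} if there is a polynomial $P$ such that $\#X(\F_q)=P(q)$ for all powers $q$ of $p$. Points of a stack are weighted by the inverse of the order of their automorphism group.

\begin{thm}\label{thm:main}
There is a constant $g_0$ such that $\Mct_{g,n}$ does not have polynomial point count in any characteristic, in each of the following cases:
\begin{enumerate}
\item $g=1$ and $n\geq 11$;
\item $g\geq 2$ and $n\geq 10$;
\item $g\geq g_0$ and $n\geq 0$.
\end{enumerate}
In particular, there are only finitely many pairs $(g,n)$ with $g\geq 1$ for which $\Mct_{g,n}$ has polynomial point count in some characteristic.
\end{thm}

Cases (1) and (2) are sharp in genus $1$ and $2$. We do not compute $g_0$, and the theorem leaves open finitely many pairs with $g\geq 3$ and $n\leq 9$; see \S\ref{sec:discussion}.

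The obstructions that we use are the weight graded Euler characteristics
\[
\chi_w(X):=\sum_k(-1)^k\dim\gr_wH^k(X)
\qquad\text{and}\qquad
\chi^c_w(X):=\sum_k(-1)^k\dim\gr_wH_c^k(X),
\]
for odd $w$. Case (3) follows from a description of their behavior in large genus.

\begin{thm}\label{thm:asymptotic}
Fix $n\geq 0$.
\begin{enumerate}
\item For every $w\geq 0$, the generating function $\sum_g\chi_w(\Mct_{g,n})\hbar^g$ is rational. Its poles are roots of unity of order at most $w/2+1$.
\item Let $w=11+2e$ with $e\geq 1$. Then, as $g\to\infty$,
\[
\dim\gr_wH^w(\Mct_{g,n})=c_{e,n}\,g^{e-1}+O(g^{e-2}),
\qquad
c_{e,n}:=2\binom{e+n-1}{10}\frac{(e+1)^{e+n-11}}{e!\,(e-1)!},
\]
while $\dim\gr_wH^k(\Mct_{g,n})=O(g^{e-2})$ for $k\neq w$. In particular,
\[
\chi_w(\Mct_{g,n})=-c_{e,n}\,g^{e-1}+O(g^{e-2}).
\]
\end{enumerate}
\end{thm}

The constant $c_{e,n}$ is positive exactly when $e+n\geq 11$. For example,
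\[
\chi_{33}(\Mct_g)\sim-\frac{2\,g^{10}}{10!\,11!}.
\]

The classes counted by $c_{e,n}$ come from the cusp form of weight $12$. There is a similar statement for holomorphic forms of any degree. Let $h^{a,b}(H)$ denote the Hodge numbers of a mixed Hodge structure $H$. For $r\geq 1$, set
\[
f_r(m):=\sum_{h}\dim H^{r,0}(\Mb_{h,m}).
\]
This sum is finite by Lemma \ref{lem:vertex}.

\begin{thm}\label{thm:hodge}
Fix $n\geq 0$ and $r,e\geq 1$. Then, as $g\to\infty$,
\[
h^{r+e,e}\big(H^{r+2e}(\Mct_{g,n})\big)
=\frac{g^{e-1}}{e!\,(e-1)!}\sum_{i=0}^{e+n-1}\binom{e+n-1}{i}e^{\,e+n-1-i}f_r(i+1)+O(g^{e-2}),
\]
while $h^{r+e,e}(H^k(\Mct_{g,n}))=O(g^{e-2})$ for $k\neq r+2e$.
\end{thm}

A nonzero cusp form of weight $r+1$ for $\mathrm{SL}_2(\Z)$ gives a nonzero holomorphic $r$-form on $\Mb_{1,m}$ for all $m\geq r$ \cite{DeligneFM}. The leading coefficient in Theorem \ref{thm:hodge} is then positive for $e+n\geq r$. Hence, for each odd $r\geq 15$ and all large $g$, the Hodge--Deligne polynomial of $\Mct_g$ has a term $u^av^b$ with $a-b=r$.

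\subsection{Relations to smooth and stable curves}
Two ideas in the proofs come from earlier work. The first is Pikaart's \cite{Pikaart}. He stratifies $\Mb_g$, applies Harer stability to the components of large genus, and produces odd classes by attaching eleven curves to a curve of genus one. On $\Mb_g$, one nonzero class is enough. On $\Mct_{g,n}$, we must also control the classes of the same weight in other degrees, and these involve unstable cohomology that is not known. We do so by showing that their contribution has a lower order of growth in $g$.

The second is the study of $H^{13}(\Mb_{g,n})$ by means of boundary pushforwards, due to Canning, Larson, Payne and Willwacher \cite{CLPW}. They compute this group completely. We need only a lower bound, and include a proof of it as Lemma \ref{lem:injective}. Equivariant sums over stable graphs, as used throughout, go back to Getzler and Kapranov \cite{GK}.

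\section{Preliminaries}

\subsection{Notation and conventions}
Cohomology is taken with rational coefficients, and $\gr_w$ denotes the weight $w$ graded piece. A \emph{stable graph} $\Gamma$ is the dual graph of a stable marked curve. It has a set of edges $E(\Gamma)$, and each vertex $v$ has a genus $h_v$ and a valence $m_v$. The valence counts both half-edges and markings. We write
\[
\MM_\Gamma:=\prod_v\MM_{h_v,m_v}
\qquad\text{and}\qquad
\Mb_\Gamma:=\prod_v\Mb_{h_v,m_v}.
\]
Let $\det E(\Gamma)$ be the sign representation of $\Aut\Gamma$ on the set of edges. A graph is \emph{bridgeless} if none of its edges is separating. This includes graphs without edges. Sums over graphs are over isomorphism classes, and unstable pairs $(h,m)$ contribute zero.

\subsection{Cohomology in low degrees}
Let $V_m$ be the standard representation of $\bbS_m$, of dimension $m-1$. We use the following two results.

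\begin{thm}[\cite{AC,BFP,CLP}]\label{thm:odd}
The group $H^k(\Mb_{h,m})$ vanishes for all odd $k\leq 9$. The group $H^{11}(\Mb_{h,m})$ vanishes unless $h=1$ and $m\geq 11$, and
\[
H^{11}(\Mb_{1,m})\cong\big(\textstyle\bigwedge^{10}V_m\big)^{\oplus 2}
\]
as a representation of $\bbS_m$.
\end{thm}

In particular, $\dim H^{11}(\Mb_{1,m})=2\binom{m-1}{10}$. A transposition acts on $V_{a+2}$ as a reflection. Its eigenspaces on $H^{11}(\Mb_{1,a+2})$ therefore have dimensions
\begin{equation}\label{equ:eigenspaces}
2\binom a{10}\ \text{ for the eigenvalue $+1$},
\qquad
2\binom a9\ \text{ for the eigenvalue $-1$}.
\end{equation}

\begin{thm}[\cite{Harer,Looijenga,MW}]\label{thm:stable}
If $h\geq 3k+3$, then the $\bbS_m$-equivariant map
\[
\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_m]\to H^\bullet(\MM_{h,m})
\]
is an isomorphism in degree $k$.
\end{thm}

This range is not optimal, but it suffices here.

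\subsection{Weight spectral sequences}
Let $U$ be either $\MM_{g,n}$ or $\Mct_{g,n}$. The complement of $U$ in $\Mb_{g,n}$ is a divisor with normal crossings. For $U=\MM_{g,n}$, its branches at a curve correspond to all nodes, and its normalized strata are indexed by all stable graphs. For $U=\Mct_{g,n}$, the branches correspond to the nonseparating nodes, and the strata are indexed by the bridgeless stable graphs.

By \cite{DeligneHodge}, $\gr_wH^\bullet(U)$ is the cohomology of a complex of Hodge structures
\begin{equation}\label{equ:weightss}
\bigoplus_\Gamma\Big(H^{w-2|E(\Gamma)|}(\Mb_\Gamma)\otimes\det E(\Gamma)\Big)^{\Aut\Gamma}(-|E(\Gamma)|).
\end{equation}
Here $\Gamma$ runs over the graphs just described, and its summand is in degree $w-|E(\Gamma)|$. Dually, $\gr_wH_c^\bullet(U)$ is the cohomology of a complex
\begin{equation}\label{equ:weightssc}
\bigoplus_\Gamma\Big(H^{w}(\Mb_\Gamma)\otimes\det E(\Gamma)\Big)^{\Aut\Gamma},
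\end{equation}
with the summand for $\Gamma$ in degree $w+|E(\Gamma)|$.

\begin{lemma}\label{lem:vertex}
The cohomology of $\MM_{h,m}$ has the following properties.
\begin{enumerate}
\item If $h\geq 3w+3$, then $\gr_wH^\bullet(\MM_{h,m})$ is the degree $w$ part of the polynomial ring in Theorem \ref{thm:stable}. In particular, it is independent of $h$ as a graded representation of $\bbS_m$. It is zero for odd $w$, and of Hodge type $(w/2,w/2)$ for even $w$.
\item For odd $w\leq 9$, we have $\gr_wH^\bullet(\MM_{h,m})=0$. Moreover, $\gr_{11}H^\bullet(\MM_{h,m})\cong H^{11}(\Mb_{h,m})$, in degree $11$.
\item The part of $\gr_rH^\bullet(\MM_{h,m})$ of Hodge type $(r,0)$ is $H^{r,0}(\Mb_{h,m})$, in degree $r$. In particular, $\gr_0H^\bullet(\MM_{h,m})=H^0(\MM_{h,m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equ:weightss}, weight $w$ occurs only in degrees $k\leq w$. If $h\geq 3w+3$, then Theorem \ref{thm:stable} applies in all of these degrees. Since the $\kappa$ and $\psi$ classes are algebraic, this gives (1).

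By Theorem \ref{thm:odd} and the K\"unneth formula, $H^k(\Mb_\Gamma)=0$ for odd $k\leq 9$. Hence, for odd $w\leq 11$, only the graph without edges can contribute to \eqref{equ:weightss}. This gives (2).

Finally, a class of type $(a,b)$ in the summand for $\Gamma$ has $b\geq|E(\Gamma)|$, which gives (3).
\end{proof}

\subsection{Weights and point counts}
The following criterion is standard; compare \cite{BE,CLPW}.

\begin{lemma}\label{lem:criterion}
Suppose that $\chi_w(\Mct_{g,n})\neq 0$ or $\chi^c_w(\Mct_{g,n})\neq 0$ for some odd $w$. Then $\Mct_{g,n}$ does not have polynomial point count in any characteristic.
\end{lemma}

\begin{proof}
Poincar\'e duality gives $\chi_w=\chi^c_{2(3g-3+n)-w}$, so we may assume that $\chi_w^c\neq 0$.

Fix a prime $p$. The boundary is a relative normal crossings divisor over $\Z$, so \eqref{equ:weightssc} has an analogue in $\ell$-adic cohomology over $\overline{\F}_p$. The stacks $\Mb_\Gamma$ are smooth and proper over $\Z$. Hence the summands have the same dimensions as in characteristic zero, and they are pure of weight $w$ \cite{BE,DeligneWeil}.

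By the trace formula \cite{Behrend},
\[
\#\Mct_{g,n}(\F_{p^j})=\sum_\alpha N_\alpha\,\alpha^j,
\]
where $\alpha$ runs over the eigenvalues of Frobenius and $N_\alpha\in\Z$ is the signed multiplicity. The sum of the $N_\alpha$ with $|\alpha|=p^{w/2}$ is $\chi^c_w$. So $N_\alpha\neq 0$ for some $\alpha$ that is not a power of $p$. The functions $j\mapsto\alpha^j$ are linearly independent, and hence the count is not a polynomial in $p^j$.
\end{proof}

\section{Euler characteristics in large genus}

The goal of this section is to prove Theorems \ref{thm:asymptotic} and \ref{thm:hodge}. We stratify $\Mct_{g,n}$ by trees. In a fixed weight only finitely many underlying trees occur, and the dependence on $g$ comes from distributing the genus among their vertices.

\subsection{The stratification by trees}
For a stable tree $T$ of genus $g$ with $n$ markings, define
\[
K_T^k:=H^{k-2|E(T)|}(\MM_T)^{\Aut T}(-|E(T)|),
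\qquad\text{and set}\qquad
K^k:=\bigoplus_TK_T^k.
\]

\begin{lemma}\label{lem:trees}
We have $\chi_w(\Mct_{g,n})=\sum_k(-1)^k\dim\gr_wK^k$. Furthermore, if $d$ denotes either $\dim\gr_w$ or $h^{a,b}$, then
\begin{equation}\label{equ:bounds}
d(K^k)-d(K^{k-1})-d(K^{k+1})\ \leq\ d\big(H^k(\Mct_{g,n})\big)\ \leq\ d(K^k).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_j\subset\Mct_{g,n}$ be the open substack of curves with at most $j$ nodes. Then $U_j\smallsetminus U_{j-1}$ is smooth and closed in $U_j$, of codimension $j$. It is the disjoint union of the stacks $[\MM_T/\Aut T]$, over the trees with $j$ edges.

The Gysin sequences of these closed substacks give a spectral sequence of mixed Hodge structures converging to $H^\bullet(\Mct_{g,n})$. Its first page is $K^k$ in total degree $k$. The differentials raise the total degree by one, and $d$ is additive in exact sequences. Both claims follow.
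\end{proof}

By a \emph{shape} we mean a tree with $n$ labeled markings, without genera and without a stability condition. A tree with $j$ edges contributes only to weights at least $2j$. For fixed $n$ and $w$, only finitely many shapes therefore contribute to $\gr_wK^\bullet$. By Lemma \ref{lem:vertex}(1), the dimension of $\gr_wK^\bullet_T$ is bounded by a constant that depends only on $n$ and $w$.

\subsection{Rationality}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}(1)]
Fix a shape $S$. The trees of this shape contribute, up to a twist by $-|E(S)|$ and an even degree shift, the invariants of $\Aut S$ in
\[
\bigoplus_{(h_v)}\ \bigotimes_vH^\bullet(\MM_{h_v,m_v}).
\]
Here the sum is over all assignments of genera to the vertices. We record the total genus by a variable $\hbar$ and the weight by a variable $t$. The graded Euler characteristic of the invariants is the average of the graded supertraces of the elements $\sigma\in\Aut S$.

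Only assignments that are constant on the orbits of $\sigma$ contribute to its supertrace. The supertrace is then a product over these orbits. An orbit of size $\ell$ through the vertex $v$ contributes the factor
\[
\sum_{u\geq 0}t^{\ell u}\sum_{h\geq 0}\hbar^{\ell h}\,\STr\big(\sigma^\ell\mid\gr_uH^\bullet(\MM_{h,m_v})\big),
\]
where $\sigma^\ell$ acts by permuting the half-edges at $v$.

By Lemma \ref{lem:vertex}(1), the supertrace in this formula is independent of $h$ for $h\geq 3u+3$. The inner sum is therefore a polynomial divided by $1-\hbar^\ell$. The shapes that contribute in weight $w$ are finite in number and have at most $w/2+1$ vertices. The claim now follows from Lemma \ref{lem:trees}.
\end{proof}

\subsection{Counting trees}
Fix $e\geq 1$, $n\geq 0$ and $h_0\geq 1$. We call a vertex \emph{small} if its genus is less than $h_0$. A stable tree is \emph{generic} if
\begin{itemize}
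\item it has exactly $e$ edges and exactly one small vertex, and
\item its other $e$ vertices have pairwise distinct genera.
\end{itemize}
An automorphism of a generic tree fixes every vertex, and is therefore trivial.

\begin{lemma}\label{lem:count}
Consider stable trees of genus $g$ with $n$ markings, as $g\to\infty$.
\begin{enumerate}
\item There are $O(g^{e-2})$ trees that have at most $e$ edges and at least one small vertex, and are not generic.
\item Let $(h,i+1)$ be a stable pair with $h<h_0$. The number of generic trees whose small vertex has genus $h$ and valence $i+1$ is
\[
\binom{e+n-1}{i}e^{\,e+n-1-i}\,\frac{g^{e-1}}{e!\,(e-1)!}+O(g^{e-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), there are finitely many shapes, and finitely many choices for the genera of the small vertices. Among the remaining vertices, at most $e-1$ distinct genera occur. Their sum, counted with multiplicities, is prescribed. This leaves $O(g^{e-2})$ choices. When $e=1$, it leaves no choices for large $g$.

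For (2), number the small vertex $0$, and number the others $1,\dots,e$ in order of increasing genus. The number of sequences $h_0\leq h_1<\dots<h_e$ with sum $g-h$ is
\[
\frac{g^{e-1}}{e!\,(e-1)!}+O(g^{e-2}).
\]
It remains to choose a tree on $\{0,\dots,e\}$ and a vertex for each marking. Every such choice is stable. The Pr\"ufer code identifies the tree with a word of length $e-1$ in the letters $0,\dots,e$, in which $0$ occurs one time fewer than the number of edges at the vertex $0$. We append the $n$ letters that record the positions of the markings. The choices for which the vertex $0$ has valence $i+1$ then correspond to the words of length $e+n-1$ with exactly $i$ zeros. There are $\binom{e+n-1}{i}e^{e+n-1-i}$ such words.
\end{proof}

\subsection{The leading terms}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}(2)]
Let $h_0=3w+3$, and suppose that $\gr_wK_T^\bullet\neq 0$. By the K\"unneth formula, the odd weight $w-2|E(T)|$ is a sum of weights occurring at the vertices of $T$. One of these weights is odd. By Lemma \ref{lem:vertex}, it is at least $11$ and its vertex is small. Hence $T$ has at most $e$ edges and at least one small vertex. By Lemma \ref{lem:count}(1), the trees that are not generic contribute $O(g^{e-2})$ in total.

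Now let $T$ be generic, with small vertex of genus $h$ and valence $i+1$. Then $w-2|E(T)|=11$, so the small vertex carries weight $11$ and all others carry weight $0$. Since $\Aut T$ is trivial, Lemma \ref{lem:vertex} gives
\[
\gr_wK_T^\bullet\cong H^{11}(\Mb_{h,i+1})(-e),
\]
in degree $w$. This has dimension $2\binom i{10}$ if $h=1$, and is zero otherwise. Note that
\[
\sum_i\binom i{10}\binom{e+n-1}{i}e^{\,e+n-1-i}=\binom{e+n-1}{10}(e+1)^{e+n-11}.
\]
Lemma \ref{lem:count}(2) therefore shows that
\[
\dim\gr_wK^w=c_{e,n}\,g^{e-1}+O(g^{e-2}),
\qquad
\dim\gr_wK^k=O(g^{e-2})\ \text{ for }k\neq w.
\]
The theorem follows from \eqref{equ:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Let $h_0=3(r+2e)+3$, and suppose that the Hodge type $(r+e,e)$ occurs in $K_T^\bullet$. Hodge types on $\MM_T$ have nonnegative entries, so $T$ has at most $e$ edges. Since $r\neq 0$, some vertex carries a type $(a,b)$ with $a\neq b$. This vertex is small, by Lemma \ref{lem:vertex}(1). Once again, the trees that are not generic contribute $O(g^{e-2})$.

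If $T$ is generic, then every vertex carries a type of the form $(a,0)$. At a vertex that is not small, this forces $a=0$. By Lemma \ref{lem:vertex}(3), the contribution of $T$ is $H^{r,0}(\Mb_{h,i+1})$, in degree $r+2e$. Here $h$ and $i+1$ are the genus and valence of the small vertex.

The same lemma shows that $H^{r,0}(\Mb_{h,m})=0$ for $h\geq h_0$. Summing over $h$ and $i$ with Lemma \ref{lem:count}(2), and applying \eqref{equ:bounds}, proves the theorem.
\end{proof}

\section{Euler characteristics with many marked points}

We now treat $n\geq 10$ in all genera, using the sums over bridgeless graphs \eqref{equ:weightss} and \eqref{equ:weightssc}.

\subsection{Boundary classes in degree thirteen}
Let $g\geq 2$. For $A\subset\{1,\dots,n\}$, write
\[
X_A:=\Mb_{1,A\cup\{x\}},
\qquad
Y_A:=\Mb_{g-1,A^c\cup\{y\}},
\]
and let $\iota_A\colon X_A\times Y_A\to\Mb_{g,n}$ be the map that glues $x$ to $y$.

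\begin{lemma}[after \cite{CLPW}]\label{lem:injective}
The map
\[
\bigoplus_{|A|\geq 10}H^{11}(X_A)\to H^{13}(\Mb_{g,n}),
\qquad
(\omega_A)\mapsto\sum_A\iota_{A*}(\omega_A\otimes 1),
\]
is injective. In particular, $\dim H^{13}(\Mb_{g,n})\geq 2^{n-9}\binom n{10}$.
\end{lemma}

\begin{proof}
Let $(\omega_B)$ be nonzero, and choose $A$ maximal under inclusion with $\omega_A\neq 0$. We compute the component of
\[
\iota_A^*\sum_B\iota_{B*}(\omega_B\otimes 1)
\]
in $H^{11}(X_A)\otimes H^2(Y_A)$. By the excess intersection formula \cite[Appendix A]{GP}, there are terms of three kinds.

First, the two edges may be identified. For $B=A$, this gives $-(\psi_x+\psi_y)(\omega_A\otimes 1)$, whose component is $-\omega_A\otimes\psi_y$. If $g=2$ and $B=A^c$, there is also an identification that exchanges the two sides. It places $\omega_B$ on $Y_A$, and so does not contribute to our component.

Second, there are pushforwards of classes of degree $11$ from $D\times Y_A$, where $D\to X_A$ is a gluing map with one edge. These contribute only through $H^9(D)\otimes H^2(Y_A)$, which is zero by Theorem \ref{thm:odd}.

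Third, there are pushforwards from $X_A\times D$, where $D\to Y_A$ is a gluing map with one edge. The corresponding graph is a chain of three vertices, with the vertex of $X_A$ at one end. Such a term contributes only if the pullback of $\omega_B$ has a nonzero component in $H^{11}(X_A)\otimes H^0(D)$. This requires the vertex of $X_A$ to lie on the same side of the second edge as $X_B$. That side has genus one, so the middle vertex has genus zero. By stability, it carries a marking. Hence $B\supsetneq A$, and $\omega_B=0$.

The component is thus $-\omega_A\otimes\psi_y$. It is nonzero, because $Y_A$ has positive dimension and the top power of $\psi_y$ has positive degree. Finally, the source of the map has dimension
\[
\sum_{a}\binom na\,2\binom a{10}=2^{n-9}\binom n{10}.\qedhere
\]
\end{proof}

\subsection{Weights eleven and thirteen}

\begin{prop}\label{prop:low}
We have $\chi_{11}(\Mct_{1,n})=-2\binom{n-1}{10}$. For $n\geq 10$, we have
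\[
-\chi_{13}(\Mct_{g,n})\ \geq\
\begin{cases}
(2^{n-9}-2)\binom n{10}&\text{if }g=2,\\[2pt]
2^{n-9}\binom n{10}&\text{if }g\geq 3.
\end{cases}
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:odd}, only the graph without edges contributes to \eqref{equ:weightss} in weight $11$. This proves the first claim.

In weight $13$, only graphs with at most one edge contribute. The unique bridgeless graph with one edge is a loop, so
\[
-\chi_{13}(\Mct_{g,n})=\dim H^{13}(\Mb_{g,n})-\dim H^{11}(\Mb_{g-1,n+2})^{\bbS_2}.
\]
The last dimension is zero for $g\geq 3$. For $g=2$ it is $2\binom n{10}$, by \eqref{equ:eigenspaces}. Now apply Lemma \ref{lem:injective}.
\end{proof}

This bound gives no information for $(g,n)=(2,10)$. For that case we use compact supports.

\begin{prop}\label{prop:genus2}
We have $\chi^c_{11}(\Mct_{2,10})=-18$, and
\[
\chi^c_{11}(\Mct_{2,n})=2^{n-10}\binom n9\frac{n-29}{10}\qquad\text{for }n\geq 11.
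\]
\end{prop}

\begin{proof}
A graph that contributes to \eqref{equ:weightssc} in weight $11$ has a vertex of genus one. Since it is bridgeless of genus two, it is a cycle through this vertex and $j\geq 0$ vertices of genus zero. Say that the vertex of genus one carries $a$ markings, and let $s=n-a$. The other vertices determine an ordered partition of the remaining $s$ markings into $j$ blocks, up to reversal.

We compute the contribution to $-\frac12\chi_{11}^c$ for a fixed set of $a$ markings, using \eqref{equ:eigenspaces}.
\begin{itemize}
\item If $j=0$, then $s=0$. The automorphism flips the only edge, and the contribution is $-\binom a{10}$.
\item If $j=1$, then the automorphism exchanges the two edges, and the contribution is $\binom a9$.
\item If $j\geq 2$, then there are no nontrivial automorphisms. There are $\frac12\,j!\,S(s,j)$ graphs, where $S(s,j)$ is the Stirling number of the second kind. Each contributes $(-1)^{j+1}\binom{a+1}{10}$.
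\end{itemize}
For $s\geq 1$, we have $\sum_{j\geq 1}(-1)^jj!\,S(s,j)=(-1)^s$. The terms with $j\geq 2$ therefore sum to $0$ for odd $s$, and to $-\binom{a+1}{10}$ for even $s\geq 2$. So the total contribution is $\binom a9$ for odd $s$, and $-\binom a{10}$ for even $s\geq 0$. Summing over the sets of markings gives
\[
-\tfrac12\chi^c_{11}(\Mct_{2,n})=\binom n9\sum_{s\text{ odd}}\binom{n-9}s-\binom n{10}\sum_{s\text{ even}}\binom{n-10}s.
\]
The right hand side is $9$ for $n=10$. For $n\geq 11$, it is $2^{n-10}\binom n9-2^{n-11}\binom n{10}$, and the formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:criterion}, it is enough to find a nonzero Euler characteristic in odd weight. Proposition \ref{prop:low} provides one in cases (1) and (2), except for $(g,n)=(2,10)$. That pair is covered by Proposition \ref{prop:genus2}.

For case (3), we may now assume that $n\leq 9$. Theorem \ref{thm:asymptotic}(2), with $e=11-n$, gives
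\[
\chi_{33-2n}(\Mct_{g,n})=-\frac{2\,g^{10-n}}{(11-n)!\,(10-n)!}+O(g^{9-n}).
\]
This is nonzero for large $g$. Since there are only ten values of $n$, a single $g_0\geq 2$ works for all of them. \qed

\section{Discussion of the remaining cases}\label{sec:discussion}

Canning, Larson, Payne and Willwacher show that the cohomology of $\MM_{g,n}$ is of Tate type if $g=0$ or $3g+2n\leq 24$ \cite{CLPW}. Every branch at a vertex of a stable tree has positive genus or at least two markings. Hence each vertex of a stable tree of type $(g,n)$ satisfies $3h_v+2m_v\leq 3g+2n$. By stratifying, we see that $\Mct_{g,n}$ has polynomial point count in the same range. Together with Theorem \ref{thm:main}, this gives a complete answer in low genus:
\begin{itemize}
\item $\Mct_{1,n}$ has polynomial point count if and only if $n\leq 10$;
\item $\Mct_{2,n}$ has polynomial point count if and only if $n\leq 9$.
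\end{itemize}
It also suggests the following statement.

\begin{conjecture}
The space $\Mct_{g,n}$ has polynomial point count if and only if $g=0$ or $3g+2n\leq 24$.
\end{conjecture}

Theorem \ref{thm:main} proves this outside of the finite set of pairs with
\[
3\leq g<g_0,\qquad n\leq 9,\qquad 3g+2n\geq 25.
\]
Our argument does not settle these pairs. Its error terms depend on the cohomology of $\MM_{h,m}$ in weights at most $33$, for the finitely many pairs $(h,m)$ with $m\leq 11$ outside of the stable range. Bounds on these groups would give an explicit $g_0$, though presumably a very large one. Cancellation in a single weight does occur: by Proposition \ref{prop:genus2}, the Euler characteristic $\chi^c_{11}(\Mct_{2,n})$ is nonzero for all $n\geq 10$ except $n=29$.

\end{document}
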